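\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{{\mathcal{A}}}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title[Cyclicity of zero-free functions]{Cyclicity of zero-free functions\\ under Beurling's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary monotone weight, all bounded zero-free functions on
a polydisk or a ball are cyclic in the associated Bergman-type space
if and only if Beurling's divergence condition holds along each
coordinate axis. In one variable, boundedness can be replaced by
membership in the space defined by any smaller power of the weight.
In two variables it cannot.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the weighted Bergman-type spaces in which every
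bounded function without zeros is cyclic. The number of variables is
arbitrary, and the weight is only assumed to be monotone. We also
study what remains true for unbounded functions. Our main tool is a
uniqueness lemma which needs information at just a sparse sequence of
scales.

Let $\Omega$ be the unit polydisk or the unit ball of $\CC^d$. We also
admit the polydisk with $d=\infty$, by which we mean the open unit
ball of $c_0$; multi-indices then have finite support. The norm of the
Hardy space $H^2(\Omega)$ is denoted by $\|\cdot\|_2$, with
$\|1\|_2=1$, and the unit multi-indices by $e_i$. A \emph{weight} is a
function $\omega$ on the multi-indices such that $\omega(0)=1$ and
$\omega(\alpha)\le\omega(\alpha+e_i)$ for all $\alpha$ and $i$. Let
$\cA^2_\omega=\cA^2_\omega(\Omega)$ be the space of power series
$f=\sum\widehat f(\alpha)z^\alpha$ with
\[
\|f\|_\omega^2=\sum_\alpha
\frac{|\widehat f(\alpha)|^2\,\|z^\alpha\|_2^2}{\omega(\alpha)^2}<\infty .
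\]
These series converge in $\Omega$ if $d<\infty$ and
$\log\omega(\alpha)=o(|\alpha|)$; in general we treat them as formal
series. We write $[f]$ for the closure of the set of polynomial
multiples of $f$, and call $f$ \emph{cyclic} if $[f]=\cA^2_\omega$.
Since multiplication by $z_i$ is a contraction, this is equivalent to
$1\in[f]$.

Our main result is the following.

\begin{thm}\label{main}
Let $\omega$ be a weight. Every function in $H^\infty(\Omega)$ without
zeros in $\Omega$ is cyclic in $\cA^2_\omega(\Omega)$ if and only if
\begin{equation}\label{B}
\sum_{n\ge1}\frac{\log\omega(ne_i)}{n^{3/2}}=\infty
\qquad\text{for every } i.
\end{equation}
\end{thm}

Condition \eqref{B} comes from Beurling's paper on semigroups
\cite{B}. He worked with inductive limits such as
$\bigcup_k\cA^2_{\omega^k}$, imposed a convexity condition on the
weight, and left open the problem of doing without it. For $d=1$ and
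log-concave $\omega$, the sufficiency of \eqref{B} in $\cA^2_\omega$
itself is due to Nikolskii \cite[\S2.6]{N}. El-Fallah, Kellay, and
Seip \cite[Theorem~1]{EKS} used the corona theorem to remove all
regularity assumptions, at the price of the stronger condition
\begin{equation}\label{EKS}
\sum_{n\ge1}\frac{(\log\omega(n))^2}{n^2}=\infty .
\end{equation}
Amar and Thomas \cite{AT} carried their theorem over to the polydisk
and the ball, for weights depending on $|\alpha|$. For spaces defined
by radial weights on $\DD$, a constructive proof was found by
Bergqvist, Limani, and Malman \cite{BLM}, and the atomic inner function
was treated under the sharp condition by Borichev, El-Fallah, and
Hanine \cite{BEH}. In several variables, Shamoyan \cite{S1,S2}
obtained sharp criteria for weighted $L^p$ spaces of analytic
functions, including anisotropic ones. The coefficient weights that
arise from such integral norms are always log-concave.

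Theorem~\ref{main} thus replaces \eqref{EKS} by a necessary and
sufficient condition, in every dimension. No relation between the
axes is required. They may carry the divergence in \eqref{B} at
entirely different scales, in which case $\min_i\omega(ne_i)$ can grow
arbitrarily slowly and no comparison with a weight depending on
$|\alpha|$ is of use.

Our second result shows that in one variable the same condition
governs a much larger class of functions.

\begin{thm}\label{unbounded}
Let $d=1$, let $\omega$ be a weight with $\log\omega(n)=o(n)$, and let
$0<\theta<1$. Every function in $\cA^2_{\omega^\theta}$ without zeros
in $\DD$ is cyclic in $\cA^2_\omega$ if and only if \eqref{B} holds.
\end{thm}

For regular weights, results of this type go back to \cite{B} and
\cite[Chapter~2]{N}; see \cite{S2} for the ball. It is natural to
expect a common extension of Theorems~\ref{main}
and~\ref{unbounded}, but there is none. On the bidisk, no growth
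condition weaker than boundedness suffices for all weights.

\begin{thm}\label{counter}
Let $V:[0,1)\to[2,\infty)$ be nondecreasing and unbounded. There are a
weight $\omega$ in two variables, which satisfies \eqref{B} and
$\log\omega(\alpha)\le\sqrt{|\alpha|}$, and an analytic function $f$
without zeros in $\DD^2$ such that
\[
|f(z)|\le V(\max(|z_1|,|z_2|)),\qquad
f\in\bigcap_{\theta>0}\cA^2_{\omega^\theta}(\DD^2),
\]
but $f$ is not cyclic in $\cA^2_{\omega^\kappa}(\DD^2)$ for any
$\kappa>0$.
\end{thm}

We add some comments on these results and their proofs.
\vspace{3mm}

\textbf{1.} Let $n_j=2^{2^j}$ and $\log\omega(n)=\sqrt{n_j}/j$ for
$n_j\le n<n_{j+1}$, $j\ge1$. Then \eqref{B} holds and \eqref{EKS}
fails. This weight lies below the one in \cite[Remark~2]{EKS}, so none
of its log-concave minorants satisfies \eqref{B}. Monotonicity, our
only standing assumption, cannot simply be dropped
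\cite[Remark~3]{EKS}.
\vspace{3mm}

\textbf{2.} The range $\theta<1$ in Theorem~\ref{unbounded} is best
possible. Borichev, Hedenmalm, and Volberg \cite[Theorem~2.1]{BHV}
constructed noncyclic zero-free functions in large Bergman spaces, and
these are spaces $\cA^2_\omega$ for which \eqref{B} holds.
\vspace{3mm}

\textbf{3.} Theorem~\ref{unbounded} settles Beurling's problem for the
disk: the cyclic vectors of the inductive limit
$\bigcup_k\cA^2_{\omega^k}$ are precisely its zero-free elements if and
only if \eqref{B} holds. For the necessity, apply Theorem~\ref{main} to
a weight $\widetilde\omega$ which still violates \eqref{B} and
satisfies $\log\omega=o(\log\widetilde\omega)$. We do not consider
semigroups that are not free.
\vspace{3mm}

\textbf{4.} By the Bohr correspondence \cite{HLS}, the case $d=\infty$
of Theorem~\ref{main} concerns Dirichlet series with
$\sum|a_n|^2/\omega(n)^2<\infty$, where $\omega(m)\le\omega(n)$ whenever
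$m$ divides $n$. All those with a bounded zero-free Bohr lift are
cyclic if and only if $\sum_k k^{-3/2}\log\omega(p^k)=\infty$ for every
prime $p$.
\vspace{3mm}

\textbf{5.} Lemma~\ref{eliminate} below also gives information when
the series in \eqref{B} diverges only for some $i$. For instance, if
$\Omega=\DD^2$, $\omega$ depends only on $\alpha_1$, and the series
diverges for $i=1$, then a bounded zero-free function $f$ is cyclic if
and only if $f(0,\cdot)$ is outer.
\vspace{3mm}

\textbf{6.} The use of duality and quasi-analyticity in this problem
is classical \cite{B,N}. Lemma~\ref{unique} is modeled on the
Bernstein--Beurling theory of quasi-analyticity (see
\cite[Chapter~VII]{Ko}), and the scales in Lemma~\ref{eliminate} are
chosen as in \cite[Lemma~1]{EKS}. The corona theorem is replaced by
the binomial formula, in Lemma~\ref{divide}.

\section{Proof of Theorem 1}

We need three lemmas. The first is the uniqueness lemma, which will
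be used again in Section~3.

\begin{lem}\label{unique}
Let $\Phi(t)=\sum_{k\ge0}c_ke^{-kt}$, where $\sum|c_k|\le1$. Let
$m_j,n_j,\tau_j$ be positive numbers such that $\inf_j m_{j+1}/m_j>1$
and
\begin{equation}\label{flat}
\sum_{k\ge n_j}|c_k|\le e^{-m_j},\qquad
|\Phi(t)|\le e^{-m_j}\quad(0\le t\le\tau_j).
\end{equation}
If
\begin{equation}\label{div}
\sum_j\min\Big\{\frac{m_j}{\sqrt{n_j}},\,(m_j\tau_j)^{1/4}\Big\}=\infty,
\end{equation}
then $c_0=0$.
\end{lem}

\begin{proof}
We restrict $j$ to a suitable arithmetic progression along which
\eqref{div} persists, and replace $m_j$ by $\lfloor m_j/6\rfloor$. We
may thus assume that the $m_j\ge2$ are integers, that
$m_{j+1}\ge6m_j$, and that \eqref{flat} holds with $e^{-6m_j}$ on the
right-hand sides.

Suppose that $c_0\ne0$, and put
\[
\Psi(x)=\sum_{k\ge0}c_k\cos(x\sqrt k).
\]
Then $\Psi(0)=\Phi(0)=0$, while the mean value of $\Psi$ on
$[0,\infty)$ is $c_0$. After discarding finitely many $j$, the numbers
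\[
a_j=\sup\{a\ge0:\ |\Psi|\le e^{-m_j}\text{ on }[0,a]\}
\]
are therefore finite, and they do not increase with $j$. Writing
$\eta_j=m_j/\sqrt{n_j}$, we claim that
\begin{align}
a_j&\ge\tfrac14\min\{\eta_j,\sqrt{m_j\tau_j}\},\label{start}\\
a_j&\ge a_{j+1}+\min\{a_{j+1},\eta_j/32\}.\label{step}
\end{align}

Fix $j$ and write $m,n,\tau$ for $m_j,n_j,\tau_j$. Both claims rest on
the following observation. Suppose that, for some $x$,
\begin{equation}\label{repr}
\cos(x\sqrt k)=\sum_i b_iu_i(k)+r(k)\qquad(k\ge0),
\end{equation}
where $|u_i|\le1$, $|\sum_kc_ku_i(k)|\le e^{-6m}$,
$\sum|b_i|\le e^{4m}$, and $|r(k)|\le e^{-m}/2$ for $k<n$. Then
\[
|\Psi(x)|\le e^{-2m}+\tfrac12e^{-m}+(1+e^{4m})e^{-6m}\le e^{-m}.
\]

To prove \eqref{start}, let $N=16\max(n,m/\tau)$ and
$0\le x\le m/\sqrt N$. The function
$g(y)=\cos\big(x\sqrt{-N\log(1-y)}\big)$ is analytic in $\DD$ and
bounded by $e^m$ for $|y|\le1/2$, so $|\widehat g(i)|\le2^ie^m$. On
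$[0,1/16]$ it differs from its Taylor polynomial of degree $m$ by at
most $(e/8)^m/7\le e^{-m}/2$. Substituting $y=1-e^{-k/N}$ and
expanding, we obtain \eqref{repr} with $u_i(k)=e^{-ik/N}$,
$0\le i\le m$, and $\sum|b_i|\le e^m\sum_{i\le m}4^i\le e^{4m}$. Since
$\sum_kc_ku_i(k)=\Phi(i/N)$ and $i/N\le\tau$, the observation applies.

To prove \eqref{step}, let $a=a_{j+1}$, which is positive by
\eqref{start}. Let $\ell=\min\{a,\eta_j/32\}$ and $a\le x\le a+\ell$.
The nodes $x_i=a-i\ell/m$, $0\le i<m$, lie in $[0,a]$, so that
$|\Psi(x_i)|\le e^{-m_{j+1}}\le e^{-6m}$. Lagrange interpolation at
these nodes gives \eqref{repr} with $u_i(k)=\cos(x_i\sqrt k)$,
\[
\sum_i|b_i|\le\sum_{i=0}^{m-1}\frac{(2m)^{m-1}}{i!\,(m-1-i)!}
=\frac{(4m)^{m-1}}{(m-1)!}\le e^{4m},
\]
and $|r(k)|\le(2\ell\sqrt n)^m/m!\le(e/16)^m\le e^{-m}/2$ for $k<n$.
This proves \eqref{step}.

By \eqref{step}, the sum of $\eta_j$ over the indices with
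$\eta_j\le32a_{j+1}$ is finite. For each remaining index we have
$a_j\ge2a_{j+1}$, so the sum of $\sqrt{a_j}$ over these indices is
finite. By \eqref{start}, the $j$th term of \eqref{div} is at most
$\max\{4a_j,2\sqrt{a_j}\}$. Hence the series \eqref{div} converges, a
contradiction.
\end{proof}

We write $z=(z_1,z')$ and $h_t(z)=h(e^{-t}z_1,z')$ for $t\ge0$. Powers
of a zero-free function are defined by means of a fixed branch of its
logarithm. The constants in the next lemma do not depend on a lower
bound for $|f(0,z')|$. This is what allows us to deal with one variable
at a time.

\begin{lem}\label{divide}
Let $f$ be analytic in $\Omega$ with $0<|f|\le1$. Let $N$ and $l$ be
positive integers, $m=Nl$, $F=f^{1+1/N}$, and $0\le t<\delta$. Then
there is a function $h$ in $F_t+fH^\infty$ such that
\[
\|h\|_\infty\le9^m,\qquad\|h_\delta\|_\infty\le4^m(t/\delta)^l .
\]
\end{lem}

\begin{proof}
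Put $g=f^{1/m}$. Then
\[
F_t=g_t^{m+l}=\sum_{k=0}^{m+l}\binom{m+l}{k}g^{m+l-k}(g_t-g)^k.
\]
The terms with $k\le l$ belong to $g^mH^\infty=fH^\infty$. Let $h$ be
the sum of the others. Clearly $|h|\le3^{m+l}\le9^m$. For fixed $z$,
the function $w\mapsto g(e^{-w}z_1,z')$ is analytic and bounded by $1$
in $\re w>0$. Cauchy's estimate gives
$|g_{t+\delta}-g_\delta|\le t/\delta$, and so
$|h_\delta|\le2^{m+l}(t/\delta)^l$.
\end{proof}

\begin{lem}\label{eliminate}
Suppose that the series in \eqref{B} diverges for $i=1$. If
$f\in H^\infty(\Omega)$ has no zeros, then $f(0,z')$ belongs to $[f]$.
\end{lem}

\begin{proof}
We may assume that $|f|\le1$. The polynomials are dense in $H^2$, the
function $f$ is a multiplier of $H^2$, and
$\|\cdot\|_\omega\le\|\cdot\|_2$. Hence $fH^\infty\subset[f]$.

Put $\varphi(n)=\log\omega(ne_1)$, and let $h^{(k)}$ be the part of a
series $h$ in which $\alpha_1=k$. These parts are mutually orthogonal,
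and $\omega(\alpha)\ge e^{\varphi(n)}$ when $\alpha_1\ge n$. Splitting
at $k=n$, we get
\begin{equation}\label{split}
\|h\|_\omega\le e^{n\delta}\|h_\delta\|_\infty+e^{-\varphi(n)}\|h\|_\infty
\qquad(h\in H^\infty,\ \delta>0).
\end{equation}
Let $L$ be a functional of norm at most $1$ on $\cA^2_\omega$ which
annihilates $[f]$. Fix $N$, and set $F=f^{1+1/N}$ and $c_k=L(F^{(k)})$,
so that $\Phi(t)=L(F_t)$. For suitable unimodular numbers $\epsilon_k$
and every $n\ge0$,
\[
\sum_{k\ge n}|c_k|=L\Big(\sum_{k\ge n}\epsilon_kF^{(k)}\Big)\le e^{-\varphi(n)}.
\]

Choose $n_1$ with $\varphi(n_1)\ge4N$, and let $n_{j+1}$ be the least
$n$ with $\varphi(n)\ge2\varphi(n_j)$. The terms of \eqref{B} with
$n_j\le n<n_{j+1}$ add up to at most $6\varphi(n_j)/\sqrt{n_j}$.
Consequently the integers $m_j=N\lfloor\varphi(n_j)/(4N)\rfloor$
satisfy $m_{j+1}\ge2m_j$ and $\sum m_j/\sqrt{n_j}=\infty$. With
$\tau_j=e^{-4N}m_j/n_j$, this implies \eqref{div}.

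For $0\le t\le\tau_j$, take $h$ from Lemma~\ref{divide} with $m=m_j$
and $\delta=m_j/n_j$. By \eqref{split},
\[
|\Phi(t)|=|L(h)|\le e^m4^me^{-4m}+e^{-4m}9^m\le e^{-m}
\]
for large $j$. Lemma~\ref{unique} gives $c_0=0$, and therefore
$f(0,z')^{1+1/N}\in[f]$. As $N\to\infty$, these functions tend weakly
to $f(0,z')$ in $H^2$, and $[f]$ is weakly closed.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
Assume \eqref{B}, and let $f\in H^\infty(\Omega)$ have no zeros. We
apply Lemma~\ref{eliminate} to the variables in succession and find
that $f(0,\dots,0,z_{i+1},\dots)\in[f]$ for every $i$. Thus the
nonzero constant $f(0)$ lies in $[f]$. (For $d=\infty$, it is the limit
of these functions in $H^2$.) So $f$ is cyclic.

The converse is essentially known \cite{B,N}; we give a proof that
covers all monotone weights. Suppose that the series in \eqref{B}
converges for $i=1$. Restriction to the first axis is multiplicative
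and maps $\cA^2_\omega(\Omega)$ contractively onto the one-variable
space with weight $\omega(ne_1)/\|z_1^n\|_2$. Since $1/\|z_1^n\|_2$
grows at most polynomially, this weight also violates \eqref{B}. We
may therefore assume that $d=1$.

We use the following classical fact \cite[\S IV.D]{Ko}. If $\rho\ge0$
is nondecreasing and $\int_1^\infty\rho(\xi)\xi^{-2}d\xi<\infty$, then
there are entire functions $E\not\equiv0$ of arbitrarily small
exponential type with $|E(\xi)|\le e^{-\rho(|\xi|)}$ for real $\xi$.
Take $\rho(\xi)=\log\omega(\lfloor\xi^2\rfloor)+2\log(1+\xi)$, divide
$E$ by a power of $\xi$ so that $E(0)\ne0$, and form $E(\xi)E(-\xi)$.
The Paley--Wiener theorem yields an even function $\chi\in L^2(-1,1)$
whose Fourier transform satisfies
\[
\widehat\chi(0)\ne0,\qquad
|\widehat\chi(\sqrt k)|\le\frac{C}{(1+k)\,\omega(k)} .
\]
Thus $L(h)=\sum\widehat h(k)\widehat\chi(\sqrt k)$ is a bounded
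functional on $\cA^2_\omega$, and $L(1)\ne0$.

Let $f(z)=(1-z)^2\exp\big(-\frac{1+z}{1-z}\big)$, and let $h$ be a
polynomial multiple of $f$. Since $h'$ is bounded, the series
$\Psi(x)=\sum\widehat h(k)\cos(x\sqrt k)$ converges absolutely, and
\[
\int_0^\infty\frac{\Psi(\sqrt y)}{\sqrt y}\,e^{-sy}\,dy
=\sqrt{\pi/s}\;h(e^{-1/(4s)})=O(e^{-8s}),\qquad s\to+\infty .
\]
By the Phragm\'en--Lindel\"of principle, a function whose Laplace
transform decays at this rate vanishes on $(0,8)$. Hence
$L(h)=\int_{-1}^1\chi\Psi=0$, and $f$ is not cyclic.\qed

\section{Proof of Theorem 2}

In this section $d=1$, $\varphi=\log\omega$, and $f$ is an analytic
function without zeros in $\DD$. For $\re w>0$ and $x>0$ we put
\[
G(w)=(\log f)(e^{-w}),\qquad M(x)=\max_{\re w=x}|G(w)|,\qquad
\mu(x)=\max_{\re w=x}\re G(w).
\]
The proof divides according to the growth of $M$, and we prepare one
lemma for each case. The first combines a choice of P\'olya peaks of
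$\varphi$ with a lower bound for $|f|$ of Cartwright--Nikolskii type;
compare \cite[Chapter~1]{N}.

\begin{lem}\label{finite}
Assume that \eqref{B} holds, that $\varphi(n)=O(n^\beta)$ with
$1/2<\beta<1$, and that $|\widehat f(n)|\le\omega(n)$ for all $n$. Let
$0<\varepsilon<1$. There are integers $n_j$ and numbers $D_j>0$ such
that, with $m_j=\varepsilon\varphi(n_j)$, we have
$\inf m_{j+1}/m_j>1$, $\log n_j=o(m_j)$,
\[
|G'(w)|\le D_j\quad\text{for }\re w\ge m_j/n_j,
\]
and \eqref{div} holds with $\tau_j=m_j/D_j$.
\end{lem}

\begin{proof}
Put $\eta_k=2^{-k}\varphi(4^k)$ for $k\ge0$. By monotonicity,
\eqref{B} is equivalent to $\sum\eta_k=\infty$. Fix $b$ with
$2^{2\beta-1}<b<2$ and set
\[
\eta_k^*=\max_{i\ge0}\eta_ib^{-|i-k|},\qquad
S_k=\eta_0^*+\sum_{i=0}^k\eta_i^*,\qquad P=\{k:\ \eta_k^*=\eta_k\}.
\]
We have $1/b\le\eta_{k+1}^*/\eta_k^*\le b$. It follows that any index
at which the maximum defining $\eta_k^*$ is attained belongs to $P$.
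If $k\le p\in P$, this index can be chosen not larger than $p$, since
$\eta_ib^{k-i}\le\eta_pb^{k-p}$ for $i>p$. Summing geometric series,
we obtain
\[
\sum_{p\in P}\eta_p=\infty,\qquad
S_p\le C\sum_{i\in P,\ i\le p}\eta_i\quad(p\in P).
\]
The Abel--Dini theorem now gives
\begin{equation}\label{dini}
\sum_{p\in P}\frac{\eta_p}{\sqrt{S_p}}=\infty .
\end{equation}

Let $\psi_k=2^k\eta_k^*$ and $\delta_k=2^{-k}\eta_k^*$. Both
$\psi_{k+1}/\psi_k$ and $\delta_k/\delta_{k+1}$ lie in $[2/b,2b]$. If
$n\le4^k$, then $\varphi(n)\le\psi_k$. If $4^i<n\le4^{i+1}$ with
$i\ge k$, then $\varphi(n)\le4^{i+1}\delta_{i+1}\le4n\delta_k$.
Therefore
\[
\mu(5\delta_k)\le\psi_k+\log(1+1/\delta_k)\le C\psi_k .
\]
Shifting $k$ by a fixed amount, we find a constant $B>0$ such that, for
every $k$, the harmonic function $v_k=B\psi_k-\re G$ is positive in
$\re w>\varepsilon\delta_k/2$.

The numbers $x_k=2^{-k}S_k$ satisfy $x_0=2\delta_0$ and
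$x_{k+1}=x_k/2+\delta_{k+1}$, whence $x_k\ge2\delta_k$ by induction.
The distance from $x_{k+1}$ to the line $\re w=\delta_{k+1}$ is
$x_k/2$, and that from $x_k$ lies between $x_k/2$ and $x_k$. By
Harnack's inequality in the half-plane $\re w>\delta_{k+1}$,
\[
v_{k+1}(x_{k+1}+iy)\le2v_{k+1}(x_k+iy)\le2v_k(x_k+iy)+2B\psi_{k+1}.
\]
Dividing by $2^{k+1}$ and summing, we get $v_k(x_k+iy)\le C2^kS_k$,
uniformly in $y$. Harnack's inequality and the gradient estimate for
positive harmonic functions in $\re w>\varepsilon\delta_k/2$ then give
\[
|G'(\varepsilon\delta_k+iy)|\le
\frac{2}{\varepsilon\delta_k}\cdot\frac{2x_k}{\varepsilon\delta_k}\,v_k(x_k+iy)
\le C_1\frac{S_k^2}{\delta_k^2}.
\]
By the maximum principle for $zf'/f$, the same bound holds for
$\re w\ge\varepsilon\delta_k$.

If $p$ is the $j$th element of $P$, we take $n_j=4^p$ and
$D_j=C_1S_p^2/\delta_p^2$. Then $m_j=\varepsilon\psi_p$ grows
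geometrically with $p$, and
\[
\frac{m_j}{n_j}=\varepsilon\delta_p,\qquad
\frac{m_j}{\sqrt{n_j}}=\varepsilon\eta_p,\qquad
m_j\tau_j=\frac{\varepsilon^2\eta_p^4}{C_1S_p^2}.
\]
Thus \eqref{div} follows from \eqref{dini}.
\end{proof}

The second lemma is a version of the Wiman--Valiron method \cite{H}.

\begin{lem}\label{infinite}
Suppose that $\limsup_{x\to0}\log M(x)/\log(1/x)=\infty$. There are
positive numbers $x_j\to0$ and $\nu_j$ such that, with $M_j=M(x_j)$, we
have $x_j\nu_j\to\infty$, $\nu_j\le M_j$, and
\begin{equation}\label{WV}
\mu(x_j+s/\nu_j)=(e^{-s}+o(1))M_j\qquad\text{for every real }s.
\end{equation}
\end{lem}

\begin{proof}
The function $\log M$ is convex and strictly decreasing. Write its
right derivative as $-1/r$, so that $r$ is positive and nondecreasing.
For large $j$, let $X=X_j$ be the largest $x\le1/2$ with
$M(x)\ge x^{-j}$. Then $X_j\to0$, $M(X)=X^{-j}$, and a comparison of
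right derivatives gives $r(X)\le X/j$. The measure $dr$ thus has mass
at most $X/j$ on $(0,X]$. The weak type inequality for its maximal
function provides a point $x_j\in[X/4,X/2]$ such that
\begin{equation}\label{lip}
|r(x)-r(x_j)|\le\frac{C_0}{j}\,|x-x_j|\qquad(0<x\le X),
\end{equation}
where $C_0$ is an absolute constant. Put $\nu_j=1/r(x_j)$. Then
$x_j\nu_j\ge j/4$. For large $j$,
\[
\log\frac{M_j}{M(X)}=\int_{x_j}^X\frac{dx}{r(x)}
\ge\int_0^{X/2}\frac{du}{u+1/\nu_j}\ge\log\frac{\nu_jX}{2},
\]
which gives $M_j\ge\nu_j$.

By \eqref{lip}, $\nu_jr(x_j+s/\nu_j)=1+O(|s|/j)$ for $|s|<j/4$. Hence
$M(x_j+s/\nu_j)/M_j\to e^{-s}$. Choose $w_j$ with $\re w_j=x_j$ and
$|G(w_j)|=M_j$. The functions $G(w_j+\zeta/\nu_j)/M_j$ form a normal
family, and every limit $g$ is entire with
$|g(\zeta)|\le e^{-\re\zeta}$ and $|g(0)|=1$. Therefore $g$ is a
unimodular multiple of $e^{-\zeta}$, and $\re g$ takes the value
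$e^{-s}$ on the line $\re\zeta=s$. Since $\mu\le M$, this proves
\eqref{WV}.
\end{proof}

\subsection*{Proof of Theorem~\ref{unbounded}}
The necessity of \eqref{B} is contained in Theorem~\ref{main}. Assume
\eqref{B}, and let $f$ be zero-free with $\|f\|_{\omega^\theta}\le1$.
We write $\|q\|_W$ for the sum of the moduli of the Taylor coefficients
of $q$. We will use the inequalities
\begin{equation}\label{gain}
\|qf\|_{\omega^\theta}\le\|q\|_W,\qquad
\|h\|_\omega\le e^{-(1-\theta)\varphi(n)}\|h\|_{\omega^\theta}
\quad\text{if $z^n$ divides $h$}.
\end{equation}

Suppose first that $M(x)=O(x^{-\rho})$ as $x\to0$, for some $\rho$. By
Cauchy's estimates, $\log|\widehat f(n)|\le Cn^\beta$ for $n\ge1$, with
some $C>0$ and $\beta\in(1/2,1)$. Replace $\varphi(n)$ by
$\min\{\varphi(n),2Cn^\beta/\theta\}$. This preserves both the
condition $\sum2^{-k}\varphi(4^k)=\infty$ and the membership of $f$ in
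$\cA^2_{\omega^\theta}$, and cyclicity for the smaller weight implies
cyclicity for the larger one. After renormalizing $f$, we may thus
apply Lemma~\ref{finite} with $\varepsilon=(1-\theta)/4$.

Let $m=m_j$, $n=n_j$, and $0\le t\le\tau_j$. Then $|f_t/f|\le e^m$ on
the circle $|z|=e^{-m/n}$. The Taylor polynomial $q$ of $f_t/f$ of
degree $n-1$ therefore satisfies $\|q\|_W\le ne^{2m}$. As $z^n$
divides $f_t-qf$, \eqref{gain} gives
\[
\|f_t-qf\|_\omega\le e^{-4m}(1+ne^{2m})\le e^{-m}
\]
for large $j$. Let $L$ be a functional of norm at most $1$ which
annihilates $[f]$, and put $c_k=\widehat f(k)L(z^k)$. We have just
shown that $|\Phi(t)|=|L(f_t)|\le e^{-m}$. As in the proof of
Lemma~\ref{eliminate}, we also have $\sum|c_k|\le1$ and, by
\eqref{gain}, $\sum_{k\ge n}|c_k|\le e^{-4m}$. Lemma~\ref{unique}
yields $f(0)L(1)=0$. Hence $1\in[f]$.

In the remaining case Lemma~\ref{infinite} applies. Put
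$N_j=\nu_jM_j$ and $T_j=x_jN_j$. Then $M_j\to\infty$,
$\log N_j=o(M_j)$, and $M_j=o(T_j)$. We first show that $f$ forces
$\varphi$ to be large throughout a long interval around $N_j$. Let
$0<a<b$, choose $s$ with $a<e^{-s}<b$, and put $x=x_j+s/\nu_j$. For
fixed $u>0$, Cauchy's estimates on the circles
$|z|=e^{-(x\pm u/\nu_j)}$ and \eqref{WV} give, uniformly in $k$,
\[
|\widehat f(k)|e^{-kx}\le
\exp\big(M_j(e^{-s\mp u}\pm uk/N_j+o(1))\big).
\]
If $u$ is small, then $e^{-s-u}+au$ and $e^{-s+u}-bu$ are both less
than $e^{-s}$. So the terms with $k\le aN_j$ or $k\ge bN_j$ contribute
$o(e^{\mu(x)})$ to the sum $\sum|\widehat f(k)|e^{-kx}$, which is at
least $e^{\mu(x)}$. Since $e^{\mu(x)}/N_j\to\infty$, for large $j$
there is $k\in(aN_j,bN_j)$ with $|\widehat f(k)|\ge e^{kx}$, and then
$\theta\varphi(k)\ge(a-o(1))T_j$. As $a<b$ was arbitrary,
\[
\liminf_{j\to\infty}\frac{\varphi(\lfloor bN_j\rfloor)}{T_j}\ge\frac b\theta
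\qquad\text{for every }b>0 .
\]
Fix $\gamma\in(1,1/\theta)$ and $K=2/(1-\theta)$. Using finitely many
values of $b$ and the monotonicity of $\varphi$, we obtain for large
$j$
\begin{equation}\label{linear}
\varphi(k)\ge\gamma kx_j\qquad(N_j\le k\le2KN_j).
\end{equation}

Let $q$ consist of the terms of degree less than $N_j$ in the Taylor
series of $1/f$. Then $1-qf$ has no terms of degree less than $N_j$.
The $k$th coefficients of $f$ and $1/f$ are bounded by $e^{M_j+kx_j}$.
By \eqref{linear}, the terms of $1-qf$ with $N_j\le k\le KN_j$ have
total norm at most
\[
\sum_{N_j\le k\le KN_j}(k+1)e^{2M_j-(\gamma-1)kx_j}
\le e^{-(\gamma-1+o(1))T_j}.
\]
By \eqref{gain} and \eqref{linear}, those with $k>KN_j$ have total norm
at most
\[
e^{-2T_j}\|q\|_W\le(N_j+1)e^{M_j-T_j}.
\]
Hence $\|1-qf\|_\omega\to0$ as $j\to\infty$, and $f$ is cyclic.\qed

\section{Proof of Theorem 3}

The construction alternates between the two variables. Let
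$\zeta_j=z_1$ for odd $j$ and $\zeta_j=z_2$ for even $j$. We define
zero-free entire functions $f_j$, integers $N_j$ and $n_j=n_{j-1}N_j$,
and numbers $C_j\ge\|f_j\|_W$ and $A_j=2(C_{j-2}+A_{j-1})$, starting
from
\[
f_0=1,\qquad n_0=2,\qquad C_{-1}=C_0=1,\qquad A_0=7 .
\]
At step $j\ge1$ we put
\[
f_j=f_{j-1}\exp\Big(-\sum_{k=1}^{n_{j-1}-1}\frac1k
\Big(-\frac{A_j\zeta_j^{N_j}}{f_{j-1}}\Big)^k\Big).
\]
As $\|\cdot\|_W$ is submultiplicative, $\|f_j\|_W$ has a bound $C_j$
that does not depend on $N_j$. Thus $A_{j+2}$ is known before $N_j$ is
chosen, and we may require that
\[
N_j\ge\max(n_{j-1},A_{j+2}),\qquad
A_{j+2}\,r^{N_j}\le2^{-j-1}V(r)\quad(0\le r<1).
\]
The exponent in the definition of $f_j$ is a partial sum of a
logarithmic series, so
\begin{equation}\label{cong}
f_j\equiv f_{j-1}+A_j\zeta_j^{N_j}\pmod{\zeta_j^{n_j}} .
\end{equation}
The difference $f_j-f_{j-1}$ is divisible by $\zeta_j^{N_j}$, and
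$\|f_j-f_{j-1}\|_W\le A_{j+2}$. Hence $f_j$ converges locally uniformly
in $\DD^2$ to a function $f$ with $f(0)=1$ and
$|f(z)|\le V(\max(|z_1|,|z_2|))$. By Hurwitz's theorem, $f$ has no
zeros.

Let $Q_0=\{1\}$. For $j\ge1$, let $Q_j$ be the set of monomials
divisible by neither $\zeta_{j-1}^{n_{j-1}}$ nor $\zeta_j^{n_j}$. These
sets increase with $j$ and are closed under taking divisors.
Identifying monomials with their exponents, we obtain a weight by
setting
\[
\omega=1\ \text{ on }Q_1,\qquad
\omega=e^{\sqrt{n_{j-2}}}\ \text{ on }Q_j\setminus Q_{j-1}\quad(j\ge2).
\]
Every monomial in $Q_j\setminus Q_{j-1}$, $j\ge2$, is divisible by
$\zeta_j^{n_{j-2}}$, so $\log\omega(\alpha)\le\sqrt{|\alpha|}$. At
$\zeta_j^n$ with $n_j\le n<2n_j$ we have $\log\omega=\sqrt{n_j}$. Thus
\eqref{B}, and even \eqref{EKS}, holds on both axes.

Let $\|h\|_{Q_j}$ be the $\ell^2$ norm of the coefficients of $h$ on
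$Q_j$. By \eqref{cong}, the coefficients of $f$ on $Q_j$ agree with
those of $g_j+A_j\zeta_j^{N_j}$, where $g_1=1$ and
$g_j=f_{j-2}+A_{j-1}\zeta_{j-1}^{N_{j-1}}$ for $j\ge2$. Here
$\|g_j\|_W\le A_j/2$. In particular,
$\|f\|_{Q_j}\le2A_j\le2n_{j-2}$ for $j\ge3$, which shows that
$f\in\cA^2_{\omega^\theta}$ for every $\theta>0$.

It remains to prove that $f$ is not cyclic. Fix a polynomial $p$ and
$j\ge1$. For $1\le k\le n_{j-1}$, let $R_k$ be the set of monomials in
$Q_j$ that are not divisible by $\zeta_j^{kN_j}$, and let $P_k$ be the
$\ell^2$ norm of the coefficients of $p$ on $R_k$. If $k<n_{j-1}$,
then $A_j\zeta_j^{N_j}p$ and $pf-g_jp$ have the same coefficients on
$R_{k+1}$, and so
\[
A_jP_k\le\|pf\|_{Q_j}+\tfrac12A_jP_{k+1}.
\]
Since $Q_{j-1}\subset R_1$ and $R_{n_{j-1}}=Q_j$, iteration in $k$
gives
\[
\|p\|_{Q_{j-1}}\le\frac4{A_j}\|pf\|_{Q_j}+2^{1-n_{j-1}}\|p\|_{Q_j}.
\]
We now iterate in $j$. As $\|p\|_{Q_j}\le\|p\|_2$, the remainder tends
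to zero, and $h=pf$ satisfies
\begin{equation}\label{obstruction}
|h(0)|\le\sum_{j\ge1}\beta_j\|h\|_{Q_j},\qquad
\beta_j=\frac4{A_j}\prod_{i=0}^{j-2}2^{1-n_i}.
\end{equation}
For $j\ge2$ we have $\beta_j\le2^{1-n_{j-2}}$ and
$\|h\|_{Q_j}\le e^{\kappa\sqrt{n_{j-2}}}\|h\|_{\omega^\kappa}$. Both
sides of the inequality in \eqref{obstruction} are therefore
continuous on $\cA^2_{\omega^\kappa}$, and it holds for all $h$ in
$[f]$. But $A_j\ge2^{j+3}$, so $\sum\beta_j\le1/2$, and the inequality
fails for $h=1$. Hence $1\notin[f]$.\qed

\end{document}
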